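\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[small]{titlesec}
\usepackage{theorem,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}
\theoremstyle{change}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\OF}{{\mathfrak o}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fv}{{\mathfrak v}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\tG}{\widetilde G}
\newcommand{\tM}{\widetilde M}
\newcommand{\tK}{\widetilde K}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
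\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\newenvironment{proof}{\vspace{1ex}\noindent{\it Proof.}\ }{\hspace*{\fill}\rule{1ex}{1ex}\vspace{2ex}}
\renewcommand{\labelenumi}{\rm\roman{enumi})}
\newtheorem{lemma}{Lemma.}[section]
\newtheorem{theorem}[lemma]{Theorem.}
\newtheorem{proposition}[lemma]{Proposition.}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf\Large Whittaker models for covering groups:\\[0.5ex] a uniform bound for the multiplicity}

\vspace{3ex}
\begin{minipage}{80ex}
\small{\sc Abstract}. For any finite central cover of a quasi-split reductive group over a $p$-adic field, we prove that the dimension of the space of Whittaker functionals is bounded on the set of all irreducible representations. The existence of such a bound was conjectured by Gao, Shahidi and Szpruch. There is no condition on $p$ or on the degree of the cover.
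\end{minipage}
\end{center}

\section{Introduction}
Much of the theory of automorphic $L$-functions rests on the uniqueness of local Whittaker models; see \cite{GK}, \cite{Sha}. For covering groups this uniqueness fails, as is familiar from the work of Kazhdan and Patterson \cite{KP}. In this paper we are concerned with how badly it can fail for a fixed finite central cover $\tG$ of a quasi-split reductive group $G$ over a $p$-adic field.

Let $\theta$ be a generic character of a maximal unipotent subgroup, and let $\Wh_\theta(\pi)$ be the space of Whittaker functionals on an irreducible representation $\pi$ of $\tG$. This space is finite-dimensional; see \cite{KP}, \cite{Pat}. Gao, Shahidi and Szpruch \cite{GSS} conjectured, for Brylinski--Deligne covers of split groups, that its dimension has an upper bound depending only on $\tG$. The optimal bound is expected to be $[\widetilde T:Z(\widetilde T)]^{1/2}$, where $T$ is a split maximal torus; see the introduction of \cite{GGK}.

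If $\widetilde T$ is abelian, which is rare, then uniqueness holds; see the introduction of \cite{GSS}. Otherwise the available results concern particular families of representations. Depth zero supercuspidal representations are treated in \cite{Blo} and \cite{GW}, Iwahori-spherical representations of covers of degree prime to $p$ in \cite{GGK}, and Kazhdan--Patterson covers of general linear groups in \cite{Zou}. The general question comes down to supercuspidal representations of unbounded depth, whose structure is delicate when $p$ is small or divides the degree of the cover.

Our main result, Theorem \ref{mainthm}, states that
\begin{equation}\label{introeq}
 \sup_{\pi,\,\theta}\;\dim\Wh_\theta(\pi)<\infty
\end{equation}
for every finite central cover of every quasi-split group. No construction or classification of supercuspidal representations is used. The proof is by compactness and gives no value for the supremum. Thus we settle the existence of the bound, but we do not prove the prediction for its optimal value.

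In Sect.\ \ref{coefsec} we bound $\dim\Wh_\theta(\pi)$, for supercuspidal $\pi$, by a weighted $L^1$-norm of the Fourier transform of any one normalized matrix coefficient. The problem is then to find a good vector in $\pi$. This is done in Sects.\ \ref{normsec} and \ref{charsec}. We show that any sequence of representations has a subsequence in which every member contains a character of a compact subgroup of a standard shape. These subgroups are attached to a single twisted Levi subgroup $M$, which may be wildly ramified.

In Sect.\ \ref{heckesec} we consider the Hecke operators on the corresponding eigenspaces. Up to boundedly many cosets they are supported on $M$, and along a split torus of $M$ they satisfy a recursion. It follows that the matrix coefficients of our vectors are supported in a fixed compact set, however large the depth; see Proposition \ref{supportprop}. The final Sect.\ \ref{finalsec} contains the estimate for their Fourier transforms and the proof of (\ref{introeq}).

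Several of the ideas are borrowed. The conjugation lemma and its use to control intertwining go back to Howe \cite{How}. The refinement of characters is modelled on Moy and Prasad \cite{MP} and, for tame groups, on Fintzen \cite{Fin}. Our subgroups resemble those of Yu \cite{Yu}. Proposition \ref{supportprop} adapts Bernstein's proof of uniform admissibility \cite{Ber}, \cite{BZ}. We can dispense with tameness because we allow a bounded loss at every step. Support bounds which hold for all vectors of a given level, and which grow with the level, were recently obtained for linear groups in \cite{AGKS} and \cite{GLMS}; we do not use them.

\section{Notation and preliminaries}
Let $F$ be a finite extension of $\Q_p$, with ring of integers $\OF$ and uniformizer $\varpi$. We extend the normalized absolute value of $F$ to an algebraic closure. Let $\psi$ be a character of $F$ of conductor $\OF$. An algebraic $F$-group and its group of $F$-points are denoted by the same letter. A \emph{lattice} in an $F$-vector space is a compact open $\OF$-submodule.

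\subsubsection*{Covers and Whittaker functionals}
A \emph{cover} of a connected reductive group $G$ is a topological central extension
$$
 1\longrightarrow\mu\longrightarrow\tG\longrightarrow G\longrightarrow1
$$
with $\mu$ finite. We put $N=\#\mu$, and write $\widetilde H$ for the preimage of $H\subset G$. The cover splits uniquely over each unipotent subgroup, and the splittings are compatible with conjugation. All representations are complex and smooth. The basic theory of admissibility, parabolic induction and supercuspidal representations holds for covers; see \cite{Li}. On an irreducible representation $\mu$ acts by one of finitely many characters, so results stated for genuine representations of cyclic covers apply.

Suppose that $G$ is quasi-split, and let $U$ be the unipotent radical of a Borel subgroup. A character $\theta$ of $U$ is \emph{generic} if it is non-trivial on each simple root group. We put $\Wh_\theta(\pi)=\Hom_U(\pi,\theta)$.

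\emph{From now until Theorem \ref{mainthm} we assume that $G$ is semisimple.} Supercuspidal representations, always assumed irreducible, are then unitary and have compactly supported matrix coefficients.

\subsubsection*{The exponential map}
Let $\g$ be the Lie algebra of $G$ and $\langle\,,\rangle$ its Killing form. For a lattice $\Lambda$ let $\Lambda^*=\{\eta\in\g:\langle\eta,\Lambda\rangle\subset\OF\}$. Fix a lattice $L'$ with $[L',L']\subset p^2L'$, so small that $\exp$ maps it homeomorphically onto a compact open subgroup over which the cover splits. Put $L=NL'$, and let $\|\cdot\|$ be the standard norm with unit ball $L$. For $X\in\Ad(G)L$ define
$$
 e(X)=y^N,\qquad\text{where $y\in\tG$ is any lift of $\exp(X/N)$}.
$$
Then $ge(X)g^{-1}=e(\Ad(g)X)$. On each conjugate of $L$ the map $e$ takes Haar measure to Haar measure, and $e(X)e(Y)=e(X*Y)$, where $X*Y$ is the Campbell--Hausdorff series.

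\begin{lemma}\label{CHlemma}
 Let an element $X$ and a compact $\OF$-submodule $\Lambda$ lie in one conjugate of $L$. Assume that $\Lambda':=[X,\Lambda]+[\Lambda,\Lambda]$ is contained in $p^2\Lambda$. Then, for $Y\in\Lambda$,
 $$
  e(X)e(Y)\in e(X+Y+p^{-1}\Lambda'),\qquad e(X+Y)\in e(X)\,e(Y+p^{-1}\Lambda').
 $$
\end{lemma}
\begin{proof}
The term of degree $k\geq2$ in the Campbell--Hausdorff series is $p^{1-k}$ times a $\Z_p$-linear combination of Lie monomials; see \cite{Bou}, Ch.\ II, \S8. A Lie monomial of degree $k$ in $X$ and $Y$ lies in $p^{2(k-2)}\Lambda'$. Apply this to $X*Y$ and to $(-X)*(X+Y)$.
\end{proof}

In particular, if $\Lambda\subset L$ and $z\in\g$ satisfy
\begin{equation}\label{charcond}
 [\Lambda,\Lambda]\subset p^2\Lambda,\qquad\langle z,[\Lambda,\Lambda]\rangle\subset p\OF,
\end{equation}
then $e(\Lambda)$ is a group and $\chi_z(e(X))=\psi(\langle z,X\rangle)$ is a character of it.

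Let $\cV$ be the set of $X\in\g$ such that all eigenvalues of $\ad X$ have absolute value at most $\varepsilon_0$. This set is open, closed and $G$-invariant. We fix $0<\varepsilon_0\leq|p|^2$ so small that $\cV\subset\Ad(G)L$. This is possible because the semisimple part of $X$ can be conjugated into one of finitely many Cartan subalgebras, where it is small, and the nilpotent part can then be moved close to $0$ by the centralizer.

\begin{lemma}\label{loglemma}
 Let $X\in\cV$ and $x=\Ad(e(X))-1$. Assume that $x$ has operator norm at most $b$ for some ultrametric norm on $\g$. Then $\ad X=Qx$ for an operator $Q$, and the operator norms of $Q$ and of all $(p^{-2}\ad X)^k$, $k\geq0$, are bounded in terms of $b$, independently of the chosen norm.
\end{lemma}
\begin{proof}
The characteristic polynomial of $p^{-2}x$ has coefficients in $\OF$. By the Cayley--Hamilton theorem all powers of $p^{-2}x$ are bounded in terms of $b$. Since $\ad X=\log(1+x)$, we may take $Q=\sum_{k\geq0}(-x)^k/(k+1)$. The same argument now applies to $p^{-2}\ad X$.
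\end{proof}

\section{Whittaker functionals and matrix coefficients}\label{coefsec}
Let $r$ be the absolute rank of $G$, and let $D$ be the Weyl discriminant on $\g$, which is homogeneous of degree $\dim\g-r$. Fix representatives $\ft$ for the conjugacy classes of Cartan subalgebras, with tori $T$. For $g\in G$ put $\sigma(g)=1+\log\|\Ad(g)\|$. For regular semisimple $X$ let $\sigma(X)$ be the minimum of $\sigma(g)$ over all $g$ such that $\Ad(g)X$ lies in one of the $\ft$, and put
$$
 \omega(X)=|D(X)|^{-1/2}\sigma(X)^r.
$$
For $\beta\in C_c^\infty(\g)$ let $\hat\beta(X)=\int\beta(\xi)\psi(-\langle\xi,X\rangle)\,d\xi$. We shall use three known results.

\begin{itemize}
 \item[(A)] (Harish-Chandra \cite{HC2}.) The nilpotent orbital integrals $\mu_\cO$ are linearly independent. If $\beta_t(X)=\beta(t^2X)$, then $\mu_\cO(\beta_t)=|t|^{-\dim\cO}\mu_\cO(\beta)$. The normalized orbital integral $|D(H)|^{1/2}\int_{T\backslash G}\beta(\Ad(g^{-1})H)\,dg$ is bounded on the regular elements $H\in\ft$.

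 \item[(B)] (Li \cite{Li}, Th\'eor\`eme 4.3.2; Patel \cite{Pat}.) For an irreducible representation $\pi$ of $\tG$ there are constants $c_\cO(\pi)$ such that
 $$
  \tr\int_\g\hat\beta(X)\pi(e(X))\,dX=\sum_\cO c_\cO(\pi)\mu_\cO(\beta)
 $$
 whenever $\hat\beta$ is supported close enough to $0$. If $G$ is quasi-split and $\Wh_\theta(\pi)\neq0$, then $\dim\Wh_\theta(\pi)=c_\cO(\pi)$ for a regular nilpotent orbit $\cO$. The measures here are normalized independently of $\pi$. The last assertion is the theorem of Rodier and M{\oe}glin--Waldspurger for covers, and holds for all $p$.

 \item[(C)] (Waldspurger \cite{Wal}, Sect.\ 6.1; see also \cite{BP}, Theorem 5.5.2.) Call $h\in C_c^\infty(\g)$ \emph{strongly cuspidal} if $\int_{\mathfrak u}h(X+Y)\,dY=0$ for all $X\in\mathfrak h$ whenever $\mathfrak h\oplus\mathfrak u$ is a Levi decomposition of a proper parabolic subalgebra. In this case $\hat h$ is strongly cuspidal too, and for all $\beta\in C_c^\infty(\g)$,
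 $$
  \int_G\Big(\int_\g h(\Ad(g^{-1})X)\beta(X)\,dX\Big)dg=\int_\g\Phi_h(X)\beta(X)\,dX.
 $$
 Here $\Phi_h$ is the invariant function given on regular $H\in\ft$ by
 $$
  \Phi_h(H)=c_T\int_{T\backslash G}h(\Ad(g^{-1})H)\,\nu_T(g)\,dg,
 $$
 where $c_T$ is a constant and $\nu_T$ is Arthur's weight for the centralizer of the split part of $T$. This weight is left $T$-invariant, and $0\leq\nu_T(g)\ll\sigma(g)^r$.
\end{itemize}

Give $\tG$ the Haar measure whose image is that of $G$. Let $\pi$ be supercuspidal with formal degree $d_\pi$, let $v$ be a unit vector, and let $\varphi(g)=(\pi(g)v,v)$. We define
\begin{equation}\label{fdef}
 f_v(X)=\begin{cases}d_\pi\,\varphi(e(X))&\text{if }X\in\cV,\\0&\text{otherwise.}\end{cases}
\end{equation}
This function is locally constant. Its support is compact by Lemma \ref{loglemma}.

\begin{proposition}\label{coefprop}
 Assume that $G$ is quasi-split. Then, with a constant independent of the supercuspidal representation $\pi$, of $v$ and of $\theta$,
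 $$
  \dim\Wh_\theta(\pi)\ll\int_\g|\hat f_v(\xi)|\,\omega(\xi)\,d\xi.
 $$
\end{proposition}
\begin{proof}
We first check that $f=f_v$ is strongly cuspidal. Let $P$ be a proper parabolic subgroup with unipotent radical $U_P$ and Lie algebra $\mathfrak h\oplus\mathfrak u$, and let $X\in\mathfrak h$. By continuity we may assume that $X$ is regular semisimple in $\g$. If $X\notin\cV$, then $f$ vanishes on $X+\mathfrak u$. If $X\in\cV$, then $u\mapsto\Ad(u)X$ and $u\mapsto e(X)^{-1}ue(X)u^{-1}$ are bijections with constant Jacobian from $U_P$ onto $X+\mathfrak u$ and $U_P$, respectively. Hence $\int_{\mathfrak u}f(X+Y)\,dY$ is a multiple of $\int_{U_P}\varphi(e(X)u)\,du=0$.

If $\hat\beta$ is supported close enough to $0$, then (B), Schur orthogonality, Parseval's formula and (C) give
\begin{equation}\label{traceeq}
 \sum_\cO c_\cO(\pi)\mu_\cO(\beta)=\int_G\int_\g f(\Ad(g^{-1})X)\hat\beta(X)\,dX\,dg=\int_\g\Phi_{\hat f}(\xi)\beta(\xi)\,d\xi.
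\end{equation}
Let $\cO$ be a regular nilpotent orbit, so that $\dim\cO=\dim\g-r$. Fix $\beta$ such that $\mu_\cO(\beta)=1$ and all other nilpotent orbital integrals of $\beta$ vanish. We may apply (\ref{traceeq}) to $\beta_t$ for $t$ small enough. The left hand side is then $|t|^{-\dim\cO}c_\cO(\pi)$. By (A) and the homogeneity of $D$, the normalized orbital integrals of $\beta_t$ are $\ll|t|^{-\dim\cO}$, uniformly in $t$. The Weyl integration formula therefore yields
$$
 |c_\cO(\pi)|\ll\sum_\ft\int_\ft|D(H)|^{1/2}\int_{T\backslash G}|\hat f(\Ad(g^{-1})H)|\,\nu_T(g)\,dg\,dH.
$$
Since $T$ has finite index in its normalizer, $\nu_T(g)\ll\sigma(\Ad(g^{-1})H)^r$. A second application of the Weyl integration formula, together with (B), concludes the proof.
\end{proof}

\section{Weighted norms and a conjugation lemma}\label{normsec}
A \emph{twisted Levi subgroup} of $G$ is the centralizer $M$ of an $F$-subtorus. Let $\m$ be its Lie algebra and $\fz$ the center of $\m$. Consider the non-zero weights of the connected center of $M$ on $\g$, over the algebraic closure. Collecting them into orbits under the Galois group and $\pm1$, we get a decomposition
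$$
 \g=\g_0\oplus\g_1\oplus\ldots\oplus\g_\ell,\qquad\g_0=\m,\qquad\m^\perp=\g_1\oplus\ldots\oplus\g_\ell,
$$
into $M$-stable, mutually orthogonal $F$-subspaces. We write $X_i$ and $X^\perp$ for the components of $X$. For $z\in\fz$ and $i\geq1$, the number $r_i(z)=|\alpha(z)|$ is the same for all weights $\alpha$ in $\g_i$.

To $z\in\fz$ and a real number $R\geq1$ we attach
$$
 w_0=1,\qquad w_i=(r_i(z)/R)^{1/2}\quad(i\geq1),\qquad w=w(z,R)=\min_{i\geq1}w_i.
$$
If $M=G$, we put $w=\infty$. We always assume $w\geq1$, and define
\begin{equation}\label{normdef}
 |X|_+=\max_iw_i\|X_i\|,\qquad|\eta|_-=\max_iw_i^{-1}\|\eta_i\|,\qquad\Lambda(\delta)=\{X:|X|_+\leq\delta\}.
\end{equation}
Note that $\Lambda(\delta)\subset L$ for $\delta\leq1$. In this section implied constants may depend on $M$, but not on $z$ or $R$.

\begin{lemma}\label{normlemma}
 \begin{enumerate}
  \item $|\langle\eta,X\rangle|\ll|\eta|_-|X|_+$. If $\eta\in\Lambda(\delta)^*$, then $|\eta|_-\ll\delta^{-1}$.
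  \item $|[X,Y]|_+\ll|X|_+|Y|_+$. If $X,Y\in\m^\perp$, then $|[X,Y]|_+\ll w^{-1}|X|_+|Y|_+$.
  \item $|[X,\eta]|_-\ll|X|_+|\eta|_-$. If $X\in\m^\perp$, then $|[X,\eta]^\perp|_-\ll w^{-1}|X|_+|\eta|_-$.
  \item $|[X,z]|_-\asymp R\,|X^\perp|_+$.
 \end{enumerate}
\end{lemma}
\begin{proof}
Part i) holds since the Killing form is non-degenerate on each $\g_i$. Suppose that $[\g_i,\g_j]$ has a non-zero component in $\g_k$. Then a weight in $\g_k$ is the sum of weights in $\g_i$ and $\g_j$. By the ultrametric inequality, each of $w_i,w_j,w_k$ is at most the maximum of the other two. Hence
$$
 \frac{w_k}{w_iw_j}\leq\frac1{\min(w_i,w_j)},\qquad\frac{w_j}{w_iw_k}\leq\frac1{\min(w_i,w_k)},
$$
which gives ii) and iii). Finally, over a fixed splitting field and in a fixed basis, $\ad z$ is diagonal on $\g_i$, $i\geq1$, with entries of absolute value $Rw_i^2$. This gives iv).
\end{proof}

Let $A\in\m^\perp$ with $|A|_+\leq b$. Since $[\m^\perp,\m]\subset\m^\perp$, parts ii) and iii) show that, in the operator norm for either of $|\cdot|_\pm$,
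\begin{equation}\label{adAeq}
 \ad A=O(b),\qquad(\ad A)^2=O(b^2/w).
\end{equation}
Also $\|A\|\leq b/w$. Hence, for fixed $b$ and large $w$, the element $e(A)$ is defined and
\begin{equation}\label{AdAeq}
 \Ad(e(A))=1+\ad A+O_b(w^{-1}).
\end{equation}

\begin{lemma}\label{conjlemma}
 Let $b>0$, and let $w$ be large in terms of $b$. For every $\eta\in\g$ with $|\eta|_-\leq bR$ there exist $A\in\m^\perp$ and $Y\in\m$ such that $\Ad(e(A))(z+\eta)=z+Y$ and
 $$
  |A|_+\ll_b1,\qquad\|Y\|\ll_bR,\qquad|[A,z]+\eta^\perp|_-\ll_bR/w.
 $$
\end{lemma}
\begin{proof}
Let $\mathcal B=\{\zeta\in\m^\perp:|\zeta|_-\leq bR\}$. For $\zeta\in\mathcal B$ let $A\in\m^\perp$ be the solution of $[A,z]=\zeta$. It depends linearly on $\zeta$, and $|A|_+\ll|\zeta|_-/R$. Expanding the exponential,
$$
 \Ad(e(A))(z+\eta)=z+\zeta+\eta+[A,\Xi(\zeta)],\qquad
 \Xi(\zeta)=\sum_{k\geq0}(\ad A)^k\Big(\frac\zeta{(k+2)!}+\frac\eta{(k+1)!}\Big).
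$$
By (\ref{adAeq}) and $|k!|\geq|p|^k$, we have $|\Xi(\zeta)|_-\ll_bR$. Writing $(\ad A)^k-(\ad A')^k$ as a telescoping sum, we see in the same way that $|\Xi(\zeta)-\Xi(\zeta')|_-\ll_b|\zeta-\zeta'|_-$. By Lemma \ref{normlemma} iii), the function $[A,\Xi(\zeta)]^\perp$ of $\zeta$ has size $O_b(R/w)$ and Lipschitz constant $O_b(1/w)$. So
$$
 \zeta\longmapsto-\eta^\perp-[A,\Xi(\zeta)]^\perp
$$
is a contraction of $\mathcal B$. Its fixed point gives the required $A$, with $Y=\eta_0+[A,\Xi(\zeta)]_0$.
\end{proof}

\section{Characters of compact subgroups}\label{charsec}
Let $\Lambda$ be a lattice in a conjugate of $L$, and let $\xi\in\g$. We say that a representation $\pi$ \emph{contains} $(\Lambda,\xi)$ if there is a vector $v\neq0$ such that
$$
 \pi(e(X))v=\psi(\langle\xi,X\rangle)v\qquad\text{for all }X\in\Lambda.
$$
This property is preserved if we shrink $\Lambda$, change $\xi$ by an element of $\Lambda^*$, or conjugate the pair by an element of $G$.

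Let $(\pi_n)$ be a sequence of non-zero representations of $\tG$. A \emph{system} for it consists of a twisted Levi subgroup $M$, elements $z_n\in\fz$ and numbers $R_n\geq1$, such that $w(z_n,R_n)\to\infty$ and $\pi_n$ contains $(\Lambda(1/R_n),z_n)$. The lattice here is formed with the norm attached to $(z_n,R_n)$.

From now on implied constants are independent of $n$, statements are meant for all large $n$, and we often suppress the index $n$.

\begin{lemma}\label{refinelemma}
 Let $(M,z_n,R_n)$ be a system with $R_n\to\infty$. Then a subsequence has a system $(M',z_n',R_n')$ with $M'\subset M$ and $R_n'/R_n\to0$. If $M'=M$, then $w(z_n',R_n')\geq w(z_n,R_n)$.
\end{lemma}
\begin{proof}
\emph{Step 1: enlarging the lattice.} Put $t=R^{1/3}$. By Lemma \ref{normlemma}, for $X,X'\in\Lambda(t/R)$,
$$
 |[X,X']|_+\ll t^2/R^2=o(1/R),\qquad|\langle z,[X,X']\rangle|=|\langle[z,X],X'\rangle|\ll t^2/R=o(1).
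$$
So $e(\Lambda(t/R))$ is a group with character $\chi_z$. By Lemma \ref{CHlemma}, the map $e(X)\mapsto X$ induces a homomorphism from this group onto the finite abelian group $\Lambda(t/R)/\Lambda(1/R)$. The representation $\chi_z^{-1}\pi$ has non-zero vectors fixed by the kernel, and among these there is an eigenvector for the quotient. Hence $\pi$ contains $(\Lambda(t/R),z+\eta)$ for some $\eta\in\Lambda(1/R)^*$.

Since $|\eta|_-\ll R$, we may conjugate by the element $e(A)$ of Lemma \ref{conjlemma}. By (\ref{AdAeq}), after dividing $t$ by a constant, $\pi$ contains
$$
 (\Lambda(t/R),z+Y)\qquad\text{with }Y\in\m,\quad\|Y\|\ll R.
$$

\emph{Step 2: removing the nilpotent part.} Choose $c_n\in F$ with $|c_n|\asymp R_n$. On a subsequence, $Y_n/c_n$ converges in $\m$. Let $s+u$ be the Jordan decomposition of the limit, and let $M'$ be the centralizer of $s$ in $M$. It is also the centralizer in $M$ of the smallest torus whose Lie algebra contains $s$, and so it is a twisted Levi subgroup of $G$. By the Jacobson--Morozov theorem there are $h_k\in M'$ with $\Ad(h_k)u\to0$.

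Each $h_k$ fixes $z$ and $s$. It preserves every $\g_i$, so it distorts $|\cdot|_+$ by a factor independent of $n$. We conjugate by $h_{k(n)}$, where $k(n)\to\infty$ sufficiently slowly. We find that $\pi$ contains
$$
 (\Lambda(t/R),z+cs+Y')\qquad\text{with }Y'\in\m,\quad\|Y'\|=o(R),
$$
for a smaller sequence $t=t_n$ which still tends to infinity. Decreasing $t_n$ once more, we can arrange that $t_n\to\infty$ and $t\|Y'\|/R\to0$. Then $Y'\in\Lambda(t/R)^*$, and $\pi$ contains $(\Lambda(t/R),z')$ with $z'=z+cs$. This element is central in $\m'$.

\emph{Step 3: the new system.} Let $\alpha$ be a non-zero weight of the connected center of $M'$. If it occurs in $\g_i$ with $i\geq1$, then $|\alpha(z')|=r_i(z)$, because $R=o(r_i(z))$. If it occurs in $\m$, then $\alpha(z)=0$ and $\alpha(s)\neq0$, so that $|\alpha(z')|\asymp R$.

Put $R'=R/\sqrt t$, which is at least $1$. In the two cases the number $(|\alpha(z')|/R')^{1/2}$ is equal to $t^{1/4}w_i$, respectively $\asymp t^{1/4}$. Hence $w(z',R')\to\infty$, and the last assertion of the lemma holds. Moreover, the new norm satisfies $|X|_+\ll|X|'_+$. Its ball of radius $1/R'=\sqrt t/R$ is therefore contained in $\Lambda(t/R)$.
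\end{proof}

\begin{proposition}\label{systemprop}
 Let $(\pi_n)$ be any sequence of non-zero representations of $\tG$. After passing to a subsequence, there exist a twisted Levi subgroup $M$, a number $0<\delta\leq1$ and elements $z_n\in\fz$ such that $w(z_n,1)\to\infty$ and $\pi_n$ contains $(\Lambda(\delta),z_n)$. Here the norm is the one attached to $(z_n,1)$.
\end{proposition}
\begin{proof}
By smoothness there is a system with $M=G$ and $z_n=0$. Among all systems for all subsequences choose one, $(M,z_n,R_n)$, with $\dim M$ minimal. For each $n$ consider all pairs $(z,R)$ with $z\in\fz$, $R\geq1$ and $w(z,R)\geq w(z_n,R_n)$ for which $\pi_n$ contains $(\Lambda(1/R),z)$. Replace $(z_n,R_n)$ by such a pair whose $R$ is less than twice the infimum. The result is again a system.

Suppose that $R_n$ is unbounded, and apply Lemma \ref{refinelemma} to a subsequence. By the choice of $M$ we have $M'=M$. But then $R_n'=o(R_n)$ contradicts the choice of $R_n$. So $R_n\leq1/\delta$ for some $\delta$. The norm $|\cdot|_+$ only increases when $R_n$ is replaced by $1$, and the assertion follows.
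\end{proof}

\section{Hecke operators and the support of matrix coefficients}\label{heckesec}
Let $(\pi_n)$ be a sequence of supercuspidal representations, with $M$, $\delta$ and $z=z_n$ as in Proposition \ref{systemprop}. All norms are now those attached to $(z_n,1)$.

\subsection*{The subgroup $J$}
Let $S$ be a maximal split torus of $M$. Let $K$ be the maximal compact subgroup of $M$ fixing a special point in the apartment of $S$, so that $M=KZ_M(S)K$. The group $K$ consists of the $\OF$-points of a smooth affine model of $M$ in which $S$ extends to a split torus; see \cite{Tit}, Sects.\ 3.3--3.5. Fix lattices $L_i\subset\g_i$ stable under this model. Then $L_i$ is $K$-stable, and is the direct sum of its intersections with the weight spaces of $S$.

For a small constant $\varepsilon\leq\delta$ let $\fv=\bigoplus_{i\geq1}\varpi^{k_i}L_i$, where the integers $k_i=k_i(n)$ are minimal subject to $\fv\subset\Lambda(\varepsilon)$. By Lemma \ref{normlemma} we can fix $\varepsilon$ such that $\langle z,[\fv,\fv]\rangle\subset p\OF$. Put
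$$
 \fa=\{A\in\m^\perp:\:\langle z,[A,\fv]\rangle\subset\OF\}.
$$
The lattice $\fv$ contains a $|\cdot|_+$-ball in $\m^\perp$ of radius $\gg1$. By Lemma \ref{normlemma} i) and iv), $|A|_+\ll1$ for $A\in\fa$. Hence $\fv$ has bounded index in $\fa$.

Next let $\fl=\varpi^kL_0$ for a large constant $k$, and put $\fj=\fl\oplus\fv$. Then $\Lambda(\delta')\subset\fj\subset\Lambda(\delta)$ for a constant $\delta'>0$. For $k$ large we have $\exp(\fl)\subset K$, $[\fl,\fl]\subset p^2\fl$ and $[\fa,\fl]\subset p^2\fv$. The elements of $[\fa,\fv]$ have norm $O(1/w)$. Thus
\begin{equation}\label{bracketeq}
 [\fj,\fj]+[\fa,\fj]\subset p^2\fj.
\end{equation}
Since $z$ commutes with $\fl$, the conditions (\ref{charcond}) hold for $\fj$. So $J=e(\fj)$ is a group with character $\chi=\chi_z$. Let $V$ be the $\chi$-eigenspace of $J$ in $\pi=\pi_n$. It is non-zero and finite-dimensional. Let $E$ be the projector onto $V$ given by averaging $\chi^{-1}\pi$ over $J$. For $g\in\tG$ we define the Hecke operator
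$$
 T_g=E\pi(g)E\in\End(V).
$$

\begin{lemma}\label{vanishinglemma}
 If the constant $k$ is large enough, then the following hold.
 \begin{enumerate}
  \item The elements of $\tK$ and of $e(\fa)$ normalize $J$ and fix $\chi$. Each of these two sets meets a bounded number of cosets of $J$.
  \item $|\Ad(e(A))z-z|_-\ll1$ for $A\in\fa$.
  \item $T_g=0$ unless $g\in e(\fa)\,\tM\,e(\fa)$.
 \end{enumerate}
\end{lemma}
\begin{proof}
The group $\tK$ preserves $\fj$, fixes $z$, and contains the fixed open subgroup $e(\fl)$. This proves i) for $\tK$.

Let $A\in\fa$. By (\ref{AdAeq}) and (\ref{bracketeq}), $\Ad(e(\pm A))$ preserves $\fj$. Put $\zeta=[A,z]$, so that $|\zeta|_-\ll1$. By (\ref{adAeq}) and Lemma \ref{normlemma} iii),
$$
 \Ad(e(A))z-z=\zeta+\tfrac12[A,\zeta]_0+o(1)
$$
in the norm $|\cdot|_-$. This proves ii). We have $\zeta\in\fj^*$ by the definition of $\fa$. The second term lies in a bounded subset of $\m$ which does not depend on $k$, so it is in $\fj^*$ if $k$ is large. The error term is in $\fj^*$ for large $n$. Hence $e(A)$ fixes $\chi$. By Lemma \ref{CHlemma}, $e(A+\fv)\subset e(A)J$. Since $[\fa:\fv]$ is bounded, i) follows.

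For iii), assume that $T_g\neq0$. For $X\in\fj\cap\Ad(g)\fj$, the operator $E\pi(e(X)g)E$ equals both $\psi(\langle z,X\rangle)T_g$ and $\psi(\langle\Ad(g)z,X\rangle)T_g$. Therefore $z-\Ad(g)z\in\fj^*+\Ad(g)\fj^*$, that is,
$$
 z+\eta=\Ad(g)(z+\eta')\qquad\text{with }\eta,\eta'\in\fj^*.
$$
Apply Lemma \ref{conjlemma} to $\eta$ and $\eta'$, obtaining $A,Y$ and $A',Y'$. Since $[A,z]=-\eta^\perp+o(1)$, we have $A\in\fa$, and similarly $A'\in\fa$. The element $h=e(A)\,g\,e(-A')$ satisfies
\begin{equation}\label{heq}
 \Ad(h)(z+Y')=z+Y,\qquad Y,Y'\in\m\text{ bounded}.
\end{equation}
It remains to show that $h\in\tM$.

The eigenvalues of $\ad(z+Y)$ and $\ad(z+Y')$ are bounded on $\m$ and tend to infinity on $\m^\perp$. So $h$ normalizes $\m$. The normalizer of $\m$ permutes the weights, and hence acts on $\fz$ through a fixed finite group. Projecting (\ref{heq}) to $\fz$ along $[\m,\m]$, we get $\Ad(h)z=z+O(1)$. Let $\bar z$ be the average of the finite orbit of $z$ under the powers of $h$. Then $\bar z=z+O(1)$, so no non-zero weight vanishes at $\bar z$. In characteristic zero the centralizer of a semisimple element of $\g$ is connected. Thus the centralizer of $\bar z$ is $M$. Since $h$ fixes $\bar z$, we are done.
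\end{proof}

\subsection*{The recursion}
For a cocharacter $\lambda\in X_*(S)$ let $a_\lambda$ be the $N$-th power of a lift of $\lambda(\varpi)$. The commutator pairing on $S$ is bimultiplicative with values in $\mu$, so the $a_\lambda$ commute. Their images form a subgroup of finite index in $Z_M(S)/(Z_M(S)\cap K)$. Hence there is a finite set $\mathcal Y\subset\tM$ such that
\begin{equation}\label{cartaneq}
 \tM=\bigcup_{y\in\mathcal Y}\;\bigcup_{\lambda\in X_*(S)}\tK ya_\lambda\tK.
\end{equation}
The kernels of the non-zero weights of $S$ on $\g$ divide $X_*(S)\otimes\R$ into finitely many closed chambers. For each chamber, choose non-zero generators $\lambda_1,\ldots,\lambda_m$ of its monoid of lattice points. Put $a_j=a_{\lambda_j}$, and $a^{\mathbf k}=a_1^{k_1}\cdots a_m^{k_m}$ for $\mathbf k\in\Z_{\geq0}^m$. Every $a_\lambda$ agrees up to $\mu$ with some $a^{\mathbf k}$ for some chamber. None of these choices depends on $n$.

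\begin{lemma}\label{recursionlemma}
 There is a constant $k_0$ such that, for every chamber and every $j$,
 \begin{alignat*}{2}
  T_{a^{\mathbf k}a_j}&=T_{a^{\mathbf k}}T_{a_j}&\qquad&\text{for all }\mathbf k,\\
  T_{ya^{\mathbf k}a_j}&=T_{ya^{\mathbf k}}T_{a_j}&&\text{for $y\in\mathcal Y$ and $k_j\geq k_0$}.
 \end{alignat*}
\end{lemma}
\begin{proof}
Write $\fj=\fj^+\oplus\fj^-$, where $\fj^+$ belongs to the weights of $S$ which are positive on $\lambda_j$, and $\fj^-$ to all the others. Both are Lie subrings. By (\ref{bracketeq}), the map $X^++X^-\mapsto X^+*X^-$ of $\fj$ differs from the identity by a contraction, so it is bijective. Hence $J=e(\fj^+)e(\fj^-)$ and $E=E^+E^-$, where $E^\pm$ is the average of $\chi^{-1}\pi$ over $e(\fj^\pm)$.

We have $\Ad(a_j^{-1})\fj^-\subset\fj$, and $\tM$ fixes $z$. Therefore $E^-\pi(a_j)E=\pi(a_j)E$. In the same way $E\pi(g)E^+=E\pi(g)$ for every $g\in\tM$ with $\Ad(g)\fj^+\subset\fj$. For such $g$ we get $T_gT_{a_j}=T_{ga_j}$.

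A weight which is positive on $\lambda_j$ is non-negative on the whole chamber. So $\Ad(a^{\mathbf k})\fj^+\subset\varpi^{k_j}\fj^+$. It now suffices to choose $k_0$ such that $\varpi^{k_0}\Ad(y)L_i\subset L_i$ for all $i$ and all $y\in\mathcal Y$.
\end{proof}

\begin{proposition}\label{supportprop}
 The dimension of $V$ is bounded. There is a compact set $C\subset\tM$, independent of $n$, such that $T_g=0$ unless $g\in e(\fa)\,C\,e(\fa)$.
\end{proposition}
\begin{proof}
Let $d=\dim V$. Since $\pi$ is irreducible, the $T_g$ span $\End(V)$. If $u$ and $u'$ normalize $(J,\chi)$, then $T_{ugu'}=T_uT_gT_{u'}$. By Lemma \ref{vanishinglemma} i), as $u$ runs through $\tK$ or $e(\fa)$, the operator $T_u$ takes boundedly many values up to scalars. By Lemma \ref{recursionlemma}, the operators $T_{a_1},\ldots,T_{a_m}$ belonging to one chamber commute, and
\begin{equation}\label{producteq}
 T_{ya^{\mathbf k}}=T_{ya^{\mathbf k'}}\prod_jT_{a_j}^{\,k_j-k_j'},\qquad k_j'=\min(k_j,k_0).
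\end{equation}
In view of Lemma \ref{vanishinglemma} iii) and (\ref{cartaneq}), the space $\End(V)$ is thus a sum of boundedly many subspaces $Q\mathcal CQ'$. Here $Q,Q'\in\End(V)$, and $\mathcal C$ is a commutative algebra with a bounded number of generators.

A commutative algebra of $d\times d$ matrices with $m\geq1$ generators has dimension at most $d^{\,2-2^{1-m}}$; see \cite{BZ}, Lemma 4.10. Hence $d^2\ll d^{2-c}$ for a constant $c>0$, and $d$ is at most some constant $d_0$.

The matrix coefficients of $\pi$ have compact support, so $T_{a_j}^{\,k}=T_{a_j^k}$ vanishes for large $k$. Consequently $T_{a_j}^{\,d_0}=0$. By (\ref{producteq}), we may take for $C$ the union of the sets $\tK ya^{\mathbf k}\tK$ over all chambers, all $y\in\mathcal Y$, and all $\mathbf k$ with entries at most $k_0+d_0$.
\end{proof}

\section{The uniform bound}\label{finalsec}
We keep the notation of the previous section. Let $v$ be a unit vector in $V$, let $\varphi(g)=(\pi(g)v,v)$, and let $f=f_v$ be as in (\ref{fdef}).

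\begin{lemma}\label{fourierlemma}
 We have $|\hat f|\ll1$. There is a constant $b$ such that $\hat f$ is supported in $\{z+\eta:|\eta|_-\leq b\}$.
\end{lemma}
\begin{proof}
By Proposition \ref{supportprop}, $\varphi$ is supported in $\Sigma=e(\fa)Ce(\fa)$. Let $g\in\Sigma$. By (\ref{AdAeq}), the operators $\Ad(g)^{\pm1}$ are bounded for each of the norms $\|\cdot\|$, $|\cdot|_+$ and $|\cdot|_-$. By Lemma \ref{vanishinglemma} ii), $|\Ad(g)z-z|_-\ll1$. Lemma \ref{loglemma} now has the following consequences.
\begin{itemize}
 \item The support of $f$ lies in a fixed compact subset of $\cV$. We cover this set by finitely many conjugates of $L$.
 \item If $f(X)\neq0$, then all powers of $p^{-2}\ad X$ are uniformly bounded for $|\cdot|_+$.
 \item If $f(X)\neq0$, then $|[X,z]|_-=|Q(\Ad(e(X))z-z)|_-\ll1$.
\end{itemize}

The set $C$ is covered by finitely many cosets of $e(\fl)$. So, by Lemma \ref{vanishinglemma} i), $\Sigma$ is covered by boundedly many double cosets $JgJ$ with $g\in\Sigma$. Each has volume $\ll\vol(J)$, since $\fj\cap\Ad(g)\fj$ has bounded index in $\fj$. As $|\varphi|=1$ on $J$, we have $d_\pi^{-1}=\int|\varphi|^2\geq\vol(J)$. Therefore
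$$
 |\hat f|\leq\int_\g|f|\ll d_\pi\vol(\Sigma)\ll1.
$$

Now assume that $f(X)\neq0$. For an integer $\kappa$ put
$$
 \Lambda=\varpi^\kappa\sum_{k\geq0}(p^{-2}\ad X)^k\,\fj.
$$
This lattice contains $\varpi^\kappa\fj$, and $[X,\Lambda]\subset p^2\Lambda$. For $Y,Y'\in\Lambda$ we have $|Y|_+\ll|\varpi|^\kappa$, and by Lemma \ref{normlemma},
$$
 |[Y,Y']|_+\ll|\varpi|^{2\kappa},\qquad|\langle z,[Y,Y']\rangle|\ll|\varpi|^{2\kappa},\qquad|\langle z,[X,Y]\rangle|\ll|\varpi|^\kappa.
$$
Hence we can fix $\kappa$, independently of $n$ and $X$, such that Lemma \ref{CHlemma} applies to $X$ and $\Lambda$, and such that $\Lambda\subset\fj$, $X+\Lambda\subset\cV$ and $\langle z,\Lambda'\rangle\subset p\OF$. Since $v$ is a $\chi$-eigenvector, the second formula of that lemma gives
$$
 f(X+Y)=\psi(\langle z,Y\rangle)f(X)\qquad\text{for all }Y\in\varpi^\kappa\fj.
$$
In particular the support of $f$ is stable under translation by $\varpi^\kappa\fj$, so this identity holds for all $X\in\g$. Thus $\hat f$ is supported in $z+\varpi^{-\kappa}\fj^*$, and Lemma \ref{normlemma} i) completes the proof.
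\end{proof}

\begin{lemma}\label{volumelemma}
 For every constant $b$ we have $\displaystyle\int_{|\eta|_-\leq b}\omega(z+\eta)\,d\eta\ll1$.
\end{lemma}
\begin{proof}
Put $\Delta=\prod_{i\geq1}r_i(z)^{\dim\g_i}$. By Lemma \ref{conjlemma} there is a constant $b'$ such that all the points $z+\eta$ lie in the image of
$$
 \Psi(A,Y)=\Ad(e(-A))(z+Y),\qquad A\in\m^\perp,\ |A|_+\leq b',\quad Y\in\m,\ \|Y\|\leq b'.
$$
The set of these $A$ has volume $\ll\Delta^{-1/2}$. The derivative of $\Psi$ is
$$
 (A',Y')\longmapsto\Ad(e(-A))\big(Y'+[z+Y,Q_AA']\big),\qquad Q_A=\sum_{k\geq0}\frac{(\ad A)^k}{(k+1)!}.
$$
Since $\|A\|=o(1)$, the operator $Q_A$ is close to the identity. So the Jacobian has absolute value $|\det(\ad(z+Y)|_{\m^\perp})|=\Delta$. Moreover $|D(\Psi(A,Y))|=\Delta\,|D_M(Y)|$, where $D_M$ is the Weyl discriminant of $\m$.

We use two standard estimates of Harish-Chandra; see \cite{HC1}, and \cite{Kot}, Sects.\ 17 and 20. First, a regular semisimple $Y$ in a bounded subset of $\m$ is conjugated into one of finitely many fixed Cartan subalgebras of $\m$ by some $h\in M$ with $\sigma(h)\ll1+|\log|D_M(Y)||$. These Cartan subalgebras contain $z$, and $h$ fixes $z$. Hence $\sigma(\Psi(A,Y))\ll1+|\log|D_M(Y)||$. It follows that our integral is
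$$
 \ll\Delta^{-1/2}\cdot\Delta\cdot\Delta^{-1/2}\int_{\|Y\|\leq b'}|D_M(Y)|^{-1/2}\big(1+|\log|D_M(Y)||\big)^r\,dY.
$$
The second estimate is that the last integral is finite. It does not depend on $n$.
\end{proof}

\subsection*{The main result}
We now drop the assumption that $G$ is semisimple.

\begin{theorem}\label{mainthm}
 Let $F$ be a finite extension of $\Q_p$, let $G$ be a quasi-split connected reductive group over $F$, and let $\tG$ be a topological central extension of $G(F)$ by a finite group. Then there is a constant $C(\tG)$ such that
 $$
  \dim\Wh_\theta(\pi)\leq C(\tG)
 $$
 for every irreducible smooth representation $\pi$ of $\tG$ and every generic character $\theta$.
\end{theorem}
\begin{proof}
Assume first that $G$ is semisimple, and consider supercuspidal representations only. If there is no bound, then there are $\pi_n$ and $\theta_n$ with $\dim\Wh_{\theta_n}(\pi_n)\to\infty$. Pass to a subsequence as in Proposition \ref{systemprop}, and choose unit vectors $v_n$ in the spaces $V$ of Sect.\ \ref{heckesec}. By Proposition \ref{coefprop} and Lemmas \ref{fourierlemma} and \ref{volumelemma},
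$$
 \dim\Wh_{\theta_n}(\pi_n)\ll\int_\g|\hat f_{v_n}(\xi)|\,\omega(\xi)\,d\xi\ll1.
$$
This is a contradiction.

Now let $G$ and $\pi$ be arbitrary. Fix a Borel subgroup opposite to $U$. There is a parabolic subgroup $P=HU_P$ containing it, with standard Levi factor $H$, such that $\pi$ embeds in ${\rm Ind}_{\widetilde P}^{\tG}\tau$ for an irreducible supercuspidal representation $\tau$ of $\widetilde H$. The twisted Jacquet functor is exact, so
\begin{equation}\label{heredityeq}
 \dim\Wh_\theta(\pi)\leq\dim\Wh_\theta({\rm Ind}_{\widetilde P}^{\tG}\tau)=\dim\Hom_{U\cap H}(\tau,\theta).
\end{equation}
The equality is Rodier's heredity theorem \cite{Rod}; see also \cite{Ban}. Its proof applies to any cover. Indeed, the open cell $PU$ contributes the right hand side. For any other Bruhat cell $PxU$, the Weyl element $x$ conjugates some simple root group into $U_P$, compatibly with the splittings, and so this cell contributes nothing.

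Let $H_{\rm sc}$ be the simply connected cover of the derived group of $H$, and let $\widetilde H_{\rm sc}$ be the pullback of $\widetilde H$ to it. Let $Z^N$ be the group of $N$-th powers in the center of $H$. The preimage of $Z^N$ is central in $\widetilde H$. Together with the image of $\widetilde H_{\rm sc}$ it generates an open normal subgroup of finite index, say $i_H$. By Clifford theory and Schur's lemma, the pullback of $\tau$ to $\widetilde H_{\rm sc}$ is a direct sum of at most $i_H$ irreducible representations. They are supercuspidal, because $H$ and $H_{\rm sc}$ have the same unipotent subgroups.

By the first part of the proof, applied to $\widetilde H_{\rm sc}$, the right hand side of (\ref{heredityeq}) is bounded independently of $\tau$ and $\theta$. Since there are only finitely many $P$, the theorem follows.
\end{proof}

\end{document}
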